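\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A Short Derivation of 2D NLS from 3D]{A Short Derivation of the 2D Cubic
Nonlinear Schr\"odinger Equation from 3D Quantum Many-Body Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of X.~Chen and Holmer that a 3D Bose gas,
strongly confined in one direction, evolves according to the 2D cubic NLS. As in
their theorem, the condensate is only in $H^1$ and the energy per particle is only
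bounded. The proof estimates the time derivative of the logarithm of the number of
particles outside the condensate. It needs no hierarchy, no compactness, and no
bound on the wave function beyond conservation of mass and energy. It also gives a
rate, and it covers all $0<\beta<1$ in the range of $N$ and $\omega$ that Chen and
Holmer conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{E:NLS}
i\partial_t\phi=-\Delta_x\phi+b|\phi|^2\phi\quad\text{in }\R^{2+1},
\qquad \phi(0)=\phi_0,
\end{equation}
is the standard model for a Bose--Einstein condensate in a very flat trap. The
atoms in such a trap move in three dimensions and obey a linear equation. To justify
\eqref{E:NLS}, one has to let the particle number $N$ and the trap frequency
$\omega$ tend to infinity together. Schnee and Yngvason \cite{SY} treated the ground
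state, and X.~Chen and Holmer \cite{CH} treated the dynamics. The purpose of this
paper is to simplify the proof of the latter result.

Write $r=(x,z)\in\R^{2+1}$. Fix $0<\beta<1$ and an even, nonnegative Schwartz
function $V$ on $\R^3$, and put $b_0=\int V$. After $z$ is rescaled so that the trap
has unit width, the Hamiltonian of \cite{CH} is
\[
H_{N,\omega}=\sum_{j=1}^N\big(-\Delta_{x_j}+\omega(-\partial_{z_j}^2+z_j^2)\big)
+\frac1N\sum_{1\le i<j\le N}V_{N,\omega}(r_i-r_j),
\]
where
\[
V_{N,\omega}(x,z)=\frac1{\ell^2\sigma}V\Big(\frac x\ell,\frac z\sigma\Big),
\qquad \ell=(N\sqrt\omega)^{-\beta},\qquad \sigma=\ell\sqrt\omega .
\]
It acts on the space $L^2_s(\R^{3N})$ of permutation symmetric functions. Let
$\psi_{N,\omega}(t)=e^{-itH_{N,\omega}}\psi_{N,\omega}(0)$, and let
$\gamma^{(k)}_{N,\omega}(t)$ be its $k$-particle marginal density.\footnote{Two
conventions are tacit in \cite{CH}. The potential must be even for $H_{N,\omega}$ to
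preserve $L^2_s$; in any case the quadratic form on $L^2_s$ depends only on the even
part of $V$, which has the same integral. Also, the propagator is printed there as
$e^{itH}$, while the hierarchy and the NLS there correspond to $e^{-itH}$.}
The normalized ground state of $-\partial_z^2+z^2$ is $h(z)=\pi^{-1/4}e^{-z^2/2}$.
For a solution $\phi$ of \eqref{E:NLS} we set
\[
\Phi(t,x,z)=\phi(t,x)h(z).
\]

\begin{theorem}[main theorem]\label{T:main}
Let $0<\beta<1$ and $\phi_0\in H^1(\R^2)$, and let $\phi$ solve \eqref{E:NLS} with
$b=b_0\int h^4$. Suppose that $\psi_{N,\omega}(0)\in L^2_s(\R^{3N})$ satisfies

\textnormal{(a)} $\|\psi_{N,\omega}(0)\|=1$,

\textnormal{(b)} $\tr\big|\gamma^{(1)}_{N,\omega}(0)-|\Phi(0)\ra\la\Phi(0)|\big|\to0$
as $N,\omega\to\infty$,

\textnormal{(c)} $\la\psi_{N,\omega}(0),(H_{N,\omega}-N\omega)\psi_{N,\omega}(0)\ra
\le EN$ for a constant $E$.

\noindent Then, for every $k\ge1$ and $T>0$,
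\[
\lim_{\substack{N,\omega\to\infty\\ N\gg\omega^{(1-\beta)/(2\beta)}}}\;
\sup_{0\le t\le T}
\tr\Big|\gamma^{(k)}_{N,\omega}(t)-|\Phi(t)\ra\la\Phi(t)|^{\otimes k}\Big|=0 .
\]
\end{theorem}

Here $N\gg\omega^{(1-\beta)/(2\beta)}$ means that the ratio of the two sides tends to
infinity, which is the same as $\sigma\to0$. Theorem 1.1 of \cite{CH} gives this
convergence at each fixed $t$, for $0<\beta<2/5$ and $N\ge\omega^{v(\beta)+\varepsilon}$,
where
\[
v(\beta)=\max\left(\frac{1-\beta}{2\beta},\;
\frac{\frac54\beta-\frac1{12}}{1-\frac52\beta},\;
\frac{\frac12\beta+\frac56}{1-\beta},\;\frac{\beta+\frac13}{1-2\beta}\right).
\]
It is therefore contained in Theorem \ref{T:main}. So is \cite[Theorem 1.2]{CH},
whose energy hypothesis includes (c). Chen and Holmer conjectured \cite[Figure 1]{CH}
that the first entry of the maximum suffices for all $0<\beta<1$, and Theorem
\ref{T:main} confirms this.

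What we actually prove is an inequality for fixed $N$ and $\omega$. Let
\[
\alpha(t)=1-\la\Phi(t),\gamma^{(1)}_{N,\omega}(t)\Phi(t)\ra,\qquad
b_{N,\omega}=\frac1{\sqrt{2\pi}}\int_{\R^3}V(x,z)e^{-\sigma^2z^2/2}\,dx\,dz .
\]

\begin{theorem}[quantitative form]\label{T:quant}
Let $0<\beta<1$ and $b\ge0$, and let $\phi$ solve \eqref{E:NLS} with
$\phi_0\in H^1(\R^2)$, $\|\phi_0\|=1$. Let $N,\omega\ge1$, let
$\psi_{N,\omega}(0)\in L^2_s(\R^{3N})$ satisfy \textnormal{(a)} and \textnormal{(c)},
and put
\[
\eta=\alpha(0)+N^{-\beta}+\omega^{-1}+|b_{N,\omega}-b| .
\]
Then, with $C$ depending only on $V,\beta,b,E,\phi_0$ and $T$,
\[
\sup_{0\le t\le T}\alpha(t)\le\frac{C}{\sqrt{\log(2+\eta^{-1})}}.
\]
\end{theorem}

Theorem \ref{T:main} is deduced from Theorem \ref{T:quant} in Appendix
\ref{A:deduce}. Theorem \ref{T:quant} also shows what happens if $\sigma$ tends to
a limit in $(0,\infty]$. For $V\ne0$ the coupling constant $\lim b_{N,\omega}$ is
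then strictly smaller than $b_0\int h^4$. It is zero if $\sigma\to\infty$, as
Bo{\ss}mann \cite{Bo} expected for her model.

The proof in \cite{CH} follows the hierarchy method of Elgart, Erd\H{o}s, Schlein and
Yau \cite{EESY,ESY}. It regularizes the initial datum, bounds products of $k$ kinetic
energies by the $k$-th power of the Hamiltonian for every $k$, proves compactness of
the marginals, and identifies their limit points. It ends by invoking uniqueness for
the 2D Gross--Pitaevskii hierarchy, which rests on the method of Klainerman and
Machedon \cite{KM,KSS}. Quantum de Finetti theorems have since given other approaches
to uniqueness \cite{CHPS,ALR}, but these do not replace the earlier steps. Shen
\cite{Sh} used the hierarchy method for a focusing model in which $\sigma$ has a
positive limit, and found a coupling constant analogous to $b_{N,\omega}$.

The closest work in method is that of Bo{\ss}mann \cite{Bo}, who applied Pickl's
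counting method \cite{P1,KP,P2} to the 3D to 2D problem. Her theorem allows general
traps and reaches $\beta=1$, which we do not treat. However, it assumes that
$\phi_0\in H^4$, that the energy per particle \emph{converges} to the NLS energy of
$\phi_0$, and that $N$ is at most a power of $\omega$. It thus does not contain the
theorem of \cite{CH}. For gases that are two-dimensional from the start, norm
approximations are proved in \cite{BDN,Re}, for smoother condensates and for
excitations of bounded total kinetic energy.

The difficulty in counting under hypothesis (c) alone is that the particles outside
the condensate may carry a kinetic energy of order $N$, however few they are. We deal
with this by the choice of weight. As motivation, let $u$ be a second normalized
solution of \eqref{E:NLS}, let $w$ be its component orthogonal to $\phi$, and let
$a=\|w\|^2$. The 2D inequality $\|w\|_{L^3}^3\lesssim\|w\|^2\|\nabla w\|$ gives
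\[
|a'|\lesssim\big(\|\phi\|_{L^\infty}^2+\|\phi\|_{L^\infty}\|\nabla w\|\big)\,a .
\]
If $u$ is random and $\|\nabla w\|$ is bounded only on average, this gives no closed
inequality for the average of $a$. It does bound the derivative of the average of
$\log(1+a/\delta)$, uniformly in $\delta$. We carry out this computation for the
$N$-body wave function, with $a$ replaced by the fraction of particles outside the
condensate. We lose a factor $\sqrt{\log(1/\delta)}$, which is affordable because the
weight has size $\log(1/\delta)$ when that fraction is of order one.

Several ingredients are borrowed. Weighted counting functionals are due to Pickl, and
the splitting into three terms in Section \ref{S:low} is modeled on \cite{P1,KP}. The
functional $\log(1+a/\delta)$ is the device of Crippa and De Lellis \cite{CD} for
flows of Sobolev vector fields. The logarithmic $L^\infty$ bound is that of Brezis and
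Gallou\"et \cite{BG}, and absorbing such a loss is familiar from uniqueness proofs for
the 2D NLS \cite{Og}. Spectral cutoffs of the one-particle Hamiltonian are used in
\cite{LNR}. Lemma \ref{L:empirical} is a version of the integration by parts and
symmetrization by which singular potentials are handled in \cite{KP,P2}. What appears
to be new is the use of a logarithmic weight, together with a single cutoff, to do
without both higher energy estimates and convergence of the energy.

\section{Outline of the proof of Theorem \ref{T:quant}}\label{S:outline}

We first fix notation. We write $\psi=\psi_{N,\omega}(t)$ and
$V_{ij}=V_{N,\omega}(r_i-r_j)$. A subscript $j$ on a one-particle operator means that
it acts on $r_j$. Unmarked norms are $L^2$ norms, and inner products are antilinear
in the first entry. Constants in $\lesssim$ depend only on $V,\beta,b,E,\phi_0,T$.

Apart from Sobolev's inequalities, the only result we quote is the $H^1$ theory of
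\eqref{E:NLS}; see \cite{Ka} and \cite[Chapters 4 and 6]{Ca}. For $b\ge0$ and
$\phi_0\in H^1(\R^2)$ there is a unique solution $\phi\in C(\R;H^1)$. It conserves
$\|\phi\|$ and $\|\nabla\phi\|^2+\frac b2\|\phi\|_{L^4}^4$, and it belongs to
$L^4_{\mathrm{loc}}(\R;W^{1,4}(\R^2))$. Hence $M(t)=1+\|\phi(t)\|_{W^{1,4}}$ satisfies
\begin{equation}\label{E:M}
\|\phi\|_{L^\infty}+\|\Phi\|_{L^\infty}+\|\nabla\Phi\|_{L^4}\lesssim M,
\qquad \int_0^TM(t)^2\,dt\lesssim1 .
\end{equation}
All estimates involving $M$ are made at a fixed time for which $M(t)<\infty$. Set
\[
A=-\Delta_x+\omega(-\partial_z^2+z^2-1)\ge0,\qquad S=(1+A)^{1/2},\qquad
U=b|\phi(t,x)|^2,
\]
so that $i\partial_t\Phi=(A+U)\Phi$.

Since $\beta<1$, we can fix $s\in(\frac12,1)$ with $\beta(3-2s)\le1$. Put
\[
\Lambda=\eta^{-1/5},\qquad\delta=\Lambda^{-(1-s)/2}.
\]
Because $\alpha\le1$, it suffices to prove the theorem when $\eta$ is so small that
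$\delta\le\frac14$. Then
\begin{equation}\label{E:param}
16\le\delta^{-2}=\Lambda^{1-s}\le\Lambda,\qquad N\ge\Lambda^5,\qquad
\omega\ge\Lambda^5,\qquad \ell\le\eta=\Lambda^{-5}.
\end{equation}
Let $\Pi$ be the spectral projection of $S$ onto $[1,\Lambda]$. It removes the high
frequencies in $x$ and, because $\omega$ is large, all excited modes in $z$.

Let $p=|\Phi\ra\la\Phi|$, $q=1-p$ and $\cN=\sum_{j=1}^Nq_j$. By symmetry,
$\alpha=\|q_1\psi\|^2=\la\psi,\cN\psi\ra/N$. For integers $n\ge0$ define
\[
f(n)=\sum_{j=1}^n\frac1{j+\delta N},\qquad
G(n)=N\big(f(n+1)-f(n)\big)=\frac N{n+1+\delta N}.
\]
Thus $f(n)$ is a discrete form of $\log(1+n/(\delta N))$. Our functional and its
associated weight are
\[
F(t)=\la\psi,f(\cN)\psi\ra,\qquad g=G(\cN-q_1).
\]
The operator $g$ acts only on $r_2,\dots,r_N$, is symmetric in these variables, and
satisfies $0\le g\le\delta^{-1}$. We also write $\cN'=\sum_{j\ge3}q_j$. The proof has
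five steps.

\medskip
\noindent\textbf{Step I} (Energy estimate). Conservation of energy bounds
$\|S_1\psi\|$. The weight $g$ cancels the smallness of one projection $q$, so that
$\|q_1g^{1/2}\psi\|$ and $\|S_1q_1q_2g^{1/2}\psi\|$ are bounded independently of
$\delta$. This is Theorem \ref{T:energy}.

\medskip
\noindent\textbf{Step II} (Derivative of the functional). Put
\[
\kappa=\frac{N-1}N,\qquad X=\kappa V_{12}-U_1 .
\]
Theorem \ref{T:derivative} shows that $|F'|$ is at most the sum of the two numbers
\begin{equation}\label{E:pairs}
|\la q_1\zeta,Xp_1\chi\ra|,\qquad (\zeta,\chi)\in\{(\psi,g\psi),\,(g\psi,\psi)\}.
\end{equation}

\medskip
\noindent\textbf{Step III} (High frequencies). For both pairs, Theorem \ref{T:high}
gives
\[
|\la(1-\Pi_1)q_1\zeta,Xp_1\chi\ra|\lesssim M^2 .
\]

\medskip
\noindent\textbf{Step IV} (Low frequencies). For both pairs, Theorem \ref{T:low} gives
\[
|\la\Pi_1q_1\zeta,Xp_1\chi\ra|\lesssim M^2\sqrt{\log\Lambda}.
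\]

\medskip
\noindent\textbf{Step V} (Integration in time). Since $f(n)\le n/(\delta N)$, we have
$F(0)\le\alpha(0)/\delta\le1$. Steps II--IV and \eqref{E:M} therefore give
\[
F(t)\lesssim\sqrt{\log\Lambda},\qquad 0\le t\le T .
\]
On the other hand, $f$ is concave and $f(0)=0$, so $f(n)\ge\frac nNf(N)$ for
$0\le n\le N$. As $\delta N\ge1$ and $\delta\le\frac14$,
\[
f(N)\ge\log\frac{N+1+\delta N}{1+\delta N}\ge\log\frac1{2\delta}
\ge\frac{1-s}4\log\Lambda .
\]
Hence $\alpha(t)\le F(t)/f(N)\lesssim(\log\Lambda)^{-1/2}$, which is Theorem
\ref{T:quant}.

\section{Energy estimate}\label{S:energy}

\begin{theorem}\label{T:energy}
At all times, for $\chi\in\{\psi,g\psi\}$,
\begin{equation}\label{E:crude}
\|S_1q_1\chi\|+\|S_2\chi\|\lesssim\delta^{-1}.
\end{equation}
Moreover, the vector $\psi_g=g^{1/2}\psi$ satisfies
\begin{equation}\label{E:sharp}
\|\psi_g\|\le\delta^{-1/2},\qquad \|q_1\psi_g\|\le1,\qquad
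\|q_2\psi_g\|+\|S_1q_1q_2\psi_g\|\lesssim1 .
\end{equation}
\end{theorem}

\begin{proof}
Since $V\ge0$, we have $H_{N,\omega}-N\omega\ge\sum_jA_j$. Symmetry and conservation
of energy give $\|S_j\psi\|^2\le1+E$. Also
$\|Sp\|_\op=\|S\Phi\|=\|\phi\|_{H^1}\lesssim1$. Therefore
\[
\|S_jp_j\psi\|+\|S_jq_j\psi\|\lesssim1 .
\]
Now \eqref{E:crude} follows, because $g$ commutes with $S_1q_1$, and
$g=G(\cN')p_2+G(\cN'+1)q_2$, where both coefficients commute with $S_2$ and have norm
at most $\delta^{-1}$.

The first bound in \eqref{E:sharp} is immediate. By the symmetry of $\psi$,
\[
\|q_1\psi_g\|^2=\Big\la\psi,q_1\frac N{\cN+\delta N}\psi\Big\ra
=\Big\la\psi,\frac{\cN}{\cN+\delta N}\psi\Big\ra\le1 .
\]
If $v$ is symmetric in $r_2,\dots,r_N$, then, since $nG(n)\le N$,
\[
\|q_2g^{1/2}v\|^2=\frac1{N-1}\la v,(\cN-q_1)G(\cN-q_1)v\ra\le2\|v\|^2 .
\]
Taking $v=\psi$ and $v=S_1q_1\psi$ gives the last bound.
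\end{proof}

\section{Derivative of the counting functional}\label{S:derivative}

\begin{theorem}\label{T:derivative}
The function $F$ is $C^1$, and whenever $M(t)<\infty$,
\begin{equation}\label{E:derivative}
F'(t)=\Re\la\psi,i[X,q_1]g\psi\ra .
\end{equation}
\end{theorem}

Since $[X,q_1]=p_1Xq_1-q_1Xp_1$ and $g$ commutes with $p_1$ and $q_1$, this implies
\[
|F'|\le|\la q_1g\psi,Xp_1\psi\ra|+|\la q_1\psi,Xp_1g\psi\ra|,
\]
as claimed in Step II.

\begin{proof}
The functions $e^{it(N\omega+\sum_jA_j)}\psi(t)$ and $e^{itA}\Phi(t)$ are $C^1$ with
values in $L^2$, because $V_{N,\omega}$ is bounded and $|\phi|^2\phi\in C(\R;L^2)$.
Replacing $\psi$ and $\Phi$ by these functions does not change $F$, and $f(\cN)$ is a
polynomial in the $p_j$. Hence $F$ is $C^1$ and, by symmetry,
\begin{equation}\label{E:heisenberg}
F'=\Big\la\psi,i\Big[\frac{N-1}2V_{12}-NU_1,\,f(\cN)\Big]\psi\Big\ra .
\end{equation}
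Let $\tilde g=G(\cN-q_2)$. We claim that
\begin{equation}\label{E:leibniz}
N[U_1,f(\cN)]=[U_1,q_1]g,\qquad
N[V_{12},f(\cN)]=[V_{12},q_1]g+\tilde g[V_{12},q_2].
\end{equation}
The first identity follows from $f(\cN)=f(\cN-q_1)+N^{-1}q_1g$. For the second, write
$e^{(0)}=p$ and $e^{(1)}=q$, and consider a block
$Q=e_1^{(a)}e_2^{(a')}V_{12}\,e_1^{(c)}e_2^{(c')}$ with $a,a',c,c'\in\{0,1\}$. It
commutes with $\cN'$. Adding and subtracting $f(\cN'+a+c')$, we get
\begin{align*}
N[Q,f(\cN)]&=NQ\big(f(\cN'+c+c')-f(\cN'+a+a')\big)\\
&=(c-a)\,Q\,G(\cN'+c')+(c'-a')\,G(\cN'+a)\,Q\\
&=[Q,q_1]g+\tilde g[Q,q_2].
\end{align*}
Summing over the blocks proves \eqref{E:leibniz}.

Exchanging $r_1$ and $r_2$ shows that the expectation of $i\tilde g[V_{12},q_2]$ in
$\psi$ equals that of $ig[V_{12},q_1]$, which is the adjoint of $i[V_{12},q_1]g$. The
operator $i[U_1,q_1]g$ is self-adjoint. Substituting \eqref{E:leibniz} into
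\eqref{E:heisenberg} thus gives \eqref{E:derivative}.
\end{proof}

\section{High frequency estimate}\label{S:high}

\begin{theorem}\label{T:high}
For both pairs $(\zeta,\chi)$ in \eqref{E:pairs},
\[
|\la(1-\Pi_1)q_1\zeta,Xp_1\chi\ra|\lesssim M^2 .
\]
\end{theorem}

We prove Theorem \ref{T:high} after a lemma. Write $Y=(r_2,\dots,r_N)$, and let
\[
W_Y(r)=\frac1N\sum_{j=2}^NV_{N,\omega}(r-r_j)
\]
be the potential felt by the first particle. On average it is bounded in
$H^{-s}(\R^3)$. This is where $\beta<1$ is used.

\begin{lemma}\label{L:empirical}
If $\theta(Y)$ is symmetric, then
\[
\int|\theta(Y)|^2\,\|W_Y\|_{H^{-s}(\R^3)}^2\,dY\lesssim\|S_2\theta\|^2 .
\]
\end{lemma}

\begin{proof}
Let $J\ge0$ be the convolution kernel of $(1-\Delta)^{-s}$ on $\R^3$. It is
$O(|r|^{2s-3})$ near the origin and decays exponentially, so $J\in L^{3/2}$ because
$s>\frac12$. With $K=J*V_{N,\omega}*V_{N,\omega}\ge0$, we have
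\[
\|W_Y\|_{H^{-s}}^2=\frac1{N^2}\sum_{j,k=2}^NK(r_j-r_k).
\]
By symmetry, the integral in the lemma is at most
\[
\frac{K(0)}N\|\theta\|^2+\int K(r_2-r_3)|\theta(Y)|^2\,dY .
\]
Young's inequality gives $\|K\|_{L^{3/2}}\le b_0^2\|J\|_{L^{3/2}}$. By H\"older's
inequality and $H^1(\R^3)\subset L^6$ in the variable $r_2$, and by \eqref{E:H1}, the
second term is $\lesssim\|S_2\theta\|^2$. For the first term, note that
$|\xi_x|^{-2s}$ is locally integrable on $\R^2$ because $s<1$. Hence
\[
K(0)\lesssim\int_{\R^3}\frac{|\hat V(\ell\xi_x,\sigma\xi_z)|^2}{|\xi_x|^{2s}}\,d\xi
\lesssim\frac{\ell^{2s-2}}\sigma=N(N\sqrt\omega)^{\beta(3-2s)-1}\le N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:high}]
Put $u=(1-\Pi_1)q_1\zeta$ and write $p_1\chi=\Phi(r_1)\theta(Y)$. Both $u$ and
$\theta$ are symmetric in $Y$, and $\|S_2\theta\|\le\|S_2\chi\|$. By this symmetry,
\[
\la u,\kappa V_{12}p_1\chi\ra
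=\int\theta(Y)\Big(\int\overline{u(r,Y)}\,\Phi(r)W_Y(r)\,dr\Big)dY .
\]
Estimate the inner integral by the duality of $H^s$ and $H^{-s}$, and apply
Cauchy--Schwarz in $Y$. Then \eqref{E:product} and Lemma \ref{L:empirical} yield
\[
|\la u,\kappa V_{12}p_1\chi\ra|
\lesssim\Big(\int\|\overline{u(\cdot,Y)}\,\Phi\|_{H^s}^2\,dY\Big)^{1/2}\|S_2\theta\|
\lesssim M\Lambda^{s-1}\|S_1q_1\zeta\|\,\|S_2\chi\| .
\]
Also $|\la u,U_1p_1\chi\ra|\lesssim M^2\Lambda^{-1}\|S_1q_1\zeta\|\,\|\chi\|$. By
\eqref{E:crude} and \eqref{E:param}, both terms are
$\lesssim M^2\Lambda^{s-1}\delta^{-2}=M^2$.
\end{proof}

\section{Low frequency estimate}\label{S:low}

\begin{theorem}\label{T:low}
For both pairs $(\zeta,\chi)$ in \eqref{E:pairs},
\[
|\la\Pi_1q_1\zeta,Xp_1\chi\ra|\lesssim M^2\sqrt{\log\Lambda}.
\]
\end{theorem}

\begin{proof}
We must estimate $\la\zeta,B\chi\ra$, where $B=q_1\Pi_1Xp_1$. We begin by sharing the
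weight equally between the two sides. By \eqref{E:V3},
$\|B\|_\op\lesssim\Lambda^2M^2$. The operator $B$ commutes with $G(\cN')^{1/2}$, which
differs from $g^{1/2}$ by at most $\frac12N^{-1}\delta^{-3/2}$ in norm. The difference
$\la\zeta,B\chi\ra-\la\psi_g,B\psi_g\ra$ is either $\la\psi,[B,g^{1/2}]\psi_g\ra$ or
$\la\psi_g,[g^{1/2},B]\psi\ra$. So, by \eqref{E:param},
\[
|\la\zeta,B\chi\ra-\la\psi_g,B\psi_g\ra|\lesssim\Lambda^2M^2N^{-1}\delta^{-2}\le M^2 .
\]

Now let $u=\Pi_1q_1\psi_g$. It is symmetric in $r_2,\dots,r_N$, and $\|u\|\le1$ by
\eqref{E:sharp}. Inserting $1=p_2+q_2$, we have
\[
\la\psi_g,B\psi_g\ra
=\la p_2u,Xp_1p_2\psi_g\ra+\la u,Xp_1q_2\psi_g\ra+\la q_2u,Xp_1p_2\psi_g\ra
=\mathrm{I}+\mathrm{II}+\mathrm{III}.
\]

The term $\mathrm{I}$ determines the coupling constant. Let $P_0$ be the projection
onto $h$ in the variable $z$. Since
$p_2V_{12}p_2=(V_{N,\omega}*|\Phi|^2)(r_1)\,p_2$, and $\Pi=\Pi P_0$ by Lemma
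\ref{L:sobolev},
\[
|\mathrm{I}|\le\big\|P_0\big[(\kappa V_{N,\omega}*|\Phi|^2-U)\Phi\big]\big\|\,
\|\psi_g\| .
\]
Using $\int h(z)^2h(z-w)^2dz=(2\pi)^{-1/2}e^{-w^2/2}$, we find that
$P_0[(\kappa V_{N,\omega}*|\Phi|^2-U)\Phi]$ equals $\Phi$ times
\[
\frac\kappa{\sqrt{2\pi}}\int V(y,w)e^{-\sigma^2w^2/2}
\big(|\phi(x-\ell y)|^2-|\phi(x)|^2\big)\,dy\,dw
+(\kappa b_{N,\omega}-b)|\phi(x)|^2 .
\]
The $L^2(\R^2)$ norm of this function is
\[
\lesssim\ell\,\|\nabla|\phi|^2\|+\big(N^{-1}+|b_{N,\omega}-b|\big)\|\phi\|_{L^\infty}
\lesssim\eta M .
\]
Hence $|\mathrm{I}|\lesssim\eta\delta^{-1/2}M^2\le M^2$.

The term $\mathrm{II}$ is the source of the logarithm. By \eqref{E:V1},
\eqref{E:V2} and \eqref{E:sharp},
\[
\|V_{12}^{1/2}u\|\le\|V_{12}^{1/2}p_2u\|+\|V_{12}^{1/2}\Pi_1q_1q_2\psi_g\|
\lesssim M+\sqrt{\log\Lambda}.
\]
Therefore
\[
|\mathrm{II}|\le\big(\|V_{12}^{1/2}u\|\,\|V_{12}^{1/2}p_1\|_\op+\|U\|_{L^\infty}\big)
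\|q_2\psi_g\|\lesssim M^2\sqrt{\log\Lambda}.
\]

In $\mathrm{III}$ the potential $U_1$ drops out because $q_2p_2=0$. Let
$v_j=\Pi_1q_jV_{1j}p_1p_j\psi_g$. By symmetry,
$\mathrm{III}=\la u,N^{-1}\sum_{j\ge2}v_j\ra$, and so
\[
|\mathrm{III}|^2\le\Big\|\frac1N\sum_{j=2}^Nv_j\Big\|^2
\le\frac1N\|v_2\|^2+|\la v_2,v_3\ra| .
\]
By \eqref{E:V3} and \eqref{E:param}, the first term on the right is
$\lesssim N^{-1}\Lambda^4M^2\delta^{-1}\le M^2$. In the second, move $q_2$ and $q_3$
to the opposite sides:
\[
\la v_2,v_3\ra
=\la\Pi_1V_{12}\,p_1p_2q_3\psi_g,\ \Pi_1V_{13}\,p_1p_3q_2\psi_g\ra .
\]
With $Z=(r_4,\dots,r_N)$, write $p_1p_3q_2\psi_g=\Phi(r_1)\Phi(r_3)\theta(r_2,Z)$.
Then $\|\theta\|\le\|q_2\psi_g\|\lesssim1$ and, by symmetry,
$p_1p_2q_3\psi_g=\Phi(r_1)\Phi(r_2)\theta(r_3,Z)$. Put
$D(r)=\Pi[V_{N,\omega}(\cdot-r)\Phi]\in L^2(\R^3)$. We obtain
\begin{align*}
\la v_2,v_3\ra
&=\int\overline{\Phi(r_2)}\,\theta(r_2,Z)\,\Phi(r_3)\,\overline{\theta(r_3,Z)}\,
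\la D(r_2),D(r_3)\ra\,dr_2\,dr_3\,dZ\\
&=\int\Big\|\Pi\Big[\Phi\cdot
\big(V_{N,\omega}*(\Phi\,\overline{\theta(\cdot,Z)})\big)\Big]\Big\|^2dZ
\le b_0^2\|\Phi\|_{L^\infty}^4\|\theta\|^2\lesssim M^4 .
\end{align*}
Thus $|\mathrm{III}|\lesssim M^2$. This proves Theorem \ref{T:low} and completes the
proof of Theorem \ref{T:quant}.
\end{proof}

\section{Conclusion}

We have derived the 2D cubic NLS from the 3D many-body dynamics, under the hypotheses
of \cite{CH} on the initial datum, from one differential inequality. The diverging
operator $\omega(-\partial_z^2+z^2)$ cancels in that inequality, because it drives
$\psi$ and $\Phi$ alike. Its only remaining role is to place the range of $\Pi$ in the
ground state $h$, which yields both the two-dimensional $L^\infty$ bound and the
coupling constant. The three additional restrictions in $v(\beta)$, and the condition
$\beta<2/5$, come from the higher energy estimates of \cite{CH} and disappear with them.

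\appendix

\section{Sobolev-type lemmas}

\begin{lemma}\label{L:sobolev}
Assume \eqref{E:param}. Then $\Pi=\Pi P_0$, and for $v$ in the domain of $S$,
\begin{gather}
\|v\|_{H^1(\R^3)}\le\sqrt2\,\|Sv\|,\label{E:H1}\\
\|\Pi v\|_{L^\infty(\R^3)}\lesssim\sqrt{\log\Lambda}\,\|S\Pi v\|,\label{E:BG}\\
\|\overline{(1-\Pi)v}\;\Phi\|_{H^s(\R^3)}\lesssim M\Lambda^{s-1}\|Sv\|.\label{E:product}
\end{gather}
\end{lemma}

\begin{proof}
As $\omega\ge1$, we have $-\partial_z^2\le1+\omega(-\partial_z^2+z^2-1)$. Hence
$1-\Delta_r\le2S^2$, which is \eqref{E:H1}.

The projection $P_0$ commutes with $S$, and $S^2\ge1+2\omega>\Lambda^2$ on the range
of $1-P_0$. So $\Pi v=v_0(x)h(z)$, where $\hat v_0$ is supported in $|\xi|\le\Lambda$
and $\|v_0\|_{H^1(\R^2)}=\|S\Pi v\|$. By Cauchy--Schwarz,
\[
\|v_0\|_{L^\infty}\lesssim\|\hat v_0\|_{L^1}
\lesssim\Big(\int_{\xi\in\R^2,\,|\xi|\le\Lambda}\frac{d\xi}{1+|\xi|^2}\Big)^{1/2}
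\|v_0\|_{H^1},
\]
which gives \eqref{E:BG}.

Finally, let $w=(1-\Pi)v$. Then $\|\bar w\Phi\|\lesssim M\Lambda^{-1}\|Sv\|$. By
\eqref{E:M}, \eqref{E:H1} and $H^1(\R^3)\subset L^4$,
\[
\|\bar w\Phi\|_{H^1}\lesssim\|\Phi\|_{L^\infty}\|w\|_{H^1}
+\|\nabla\Phi\|_{L^4}\|w\|_{L^4}\lesssim M\|Sv\| .
\]
The inequality $\|\cdot\|_{H^s}\le\|\cdot\|^{1-s}\|\cdot\|_{H^1}^s$ now gives
\eqref{E:product}.
\end{proof}

\begin{lemma}\label{L:potential}
Assume \eqref{E:param}. On $L^2(\R^{3N})$,
\begin{gather}
\|V_{12}^{1/2}p_1\|_\op=\|V_{12}^{1/2}p_2\|_\op\lesssim M,\label{E:V1}\\
\|V_{12}^{1/2}\Pi_1v\|\lesssim\sqrt{\log\Lambda}\,\|S_1\Pi_1v\|
\le\sqrt{\log\Lambda}\,\|S_1v\|,\label{E:V2}\\
\|\Pi_1V_{12}p_1\|_\op\lesssim\Lambda^2M.\label{E:V3}
\end{gather}
\end{lemma}

\begin{proof}
Integrating first in $r_1$ and using $\int V_{N,\omega}=b_0$, we have for any $w$
\[
\|V_{12}^{1/2}w\|^2\le b_0\int\|w(\cdot,Y)\|_{L^\infty(\R^3)}^2\,dY .
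\]
The choice $w=p_1v$ gives \eqref{E:V1}, and $w=\Pi_1v$ gives \eqref{E:V2} by
\eqref{E:BG}. Since $\|S\Pi\|_\op\le\Lambda$, it follows that
$\|V_{12}^{1/2}\Pi_1\|_\op\lesssim\Lambda^2$. Together with \eqref{E:V1}, this gives
\eqref{E:V3}.
\end{proof}

\section{Deducing Theorem \ref{T:main} from Theorem \ref{T:quant}}\label{A:deduce}

Hypotheses (a) and (b) imply $\|\phi_0\|=1$ and $\alpha(0)\to0$. In the limit of
Theorem \ref{T:main},
\[
\sigma=\big(\omega^{(1-\beta)/(2\beta)}/N\big)^\beta\to0,
\]
so $b_{N,\omega}\to b_0/\sqrt{2\pi}=b_0\int h^4=b$ by dominated convergence. Thus
$\eta\to0$, and Theorem \ref{T:quant} gives $\alpha(t)\to0$ uniformly on $[0,T]$.

Let $P=p_1\cdots p_k$ and $d=\|(1-P)\psi\|\le1$. Since $1-P\le q_1+\dots+q_k$, we have
$d^2\le k\alpha$. The operators $|\psi\ra\la\psi|$ and $|P\psi\ra\la P\psi|$ differ by
at most $2d$ in trace norm, and the $k$-particle marginal of the latter is
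$(1-d^2)\,p^{\otimes k}$. The partial trace does not increase the trace norm, so
\[
\tr\big|\gamma^{(k)}_{N,\omega}(t)-p^{\otimes k}\big|\le2d+d^2\le3\sqrt{k\alpha(t)} .
\]
This proves Theorem \ref{T:main}.

\end{document}
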